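\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbF}{\bar\partial_{\mathcal F}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On Forelli's theorem for vector fields of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when Forelli's theorem holds along the integral curves of a holomorphic vector field, in every dimension and at zeros of every order, for the fields without formal first integrals whose singularities become nondegenerate after blowing up. It holds exactly when a distinguished family of leaves is dense. Consequently it fails for the generic field of each order $d\ge 2$, and there is a field in $\CC^3$ for which no finite jet decides whether it holds.
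\end{abstract}
\maketitle

\section{Introduction}

Two classical theorems recognize a holomorphic function from its restrictions to complex lines. That of Hartogs uses the lines parallel to the coordinate axes. That of Forelli uses the lines through one point, and asks in return for smoothness at that point.

\begin{thm}[Forelli \cite{For}, Stoll \cite{Stoll}]
A function $F$ on the unit ball of $\CC^n$ is holomorphic provided that
\begin{itemize}
\item[(i)] $F\in\cC^\infty(0)$, that is, for each $k$ it is of class $\cC^k$ near the origin;
\item[(ii)] $F$ is holomorphic on each complex line through the origin.
\end{itemize}
\end{thm}

The lines have since been replaced in two ways. Chirka \cite{Chirka}, Joo, Kim and Schmalz \cite{JKS13}, and Cho and Kim \cite{CK} allow curved discs that cross transversally at the origin. Kim, Poletsky and Schmalz \cite{KPS} allow the integral curves of a vector field, which need not pass through the origin at all. We follow the second way. Call a germ $X$ of a holomorphic vector field with an isolated zero at $0\in\CC^n$, $n\ge2$, a \emph{Forelli field} if every $F\in\cC^\infty(0)$ that is holomorphic along the integral curves of $X$ is holomorphic near the origin. The problem posed in \cite{KPS} and \cite{JKS} reads:
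\medskip

\begin{quote}
\textbf{Question.} \emph{Which vector fields are Forelli fields?}
\end{quote}
\medskip

\noindent
The basic result, proved in \cite{KPS} for diagonal linear fields and in \cite{JKS} in general, is the following.

\begin{thm}[Kim--Poletsky--Schmalz, Joo--Kim--Schmalz]\label{t:old}
If all eigenvalues of $DX(0)$ lie on one open ray from the origin, then $X$ is a Forelli field.
\end{thm}

Such fields are called \emph{aligned}. Explicit functions in \cite[Section 7]{KPS} show that a diagonal linear field with an isolated zero is a Forelli field only if it is aligned. Cho \cite{Cho} localized the theorem of \cite{KPS} to thin families of orbits; see also the survey \cite{ChoS}. All these results concern fields with invertible linear part, and rest on a formula for the flow. When the linear part vanishes there is no such formula, and the leaves can have rich holonomy.

This paper answers the Question for a large class of such fields. We state the answer here in the case where one blow-up suffices; the general statement is Theorem \ref{t:main}. Write $X=X_d+X_{d+1}+\cdots$ as a sum of homogeneous fields, $d\ge2$. A direction $[v]$ is \emph{characteristic} if $X_d(v)=\lambda v$ for some $\lambda\in\CC$. We call $\lambda$ its \emph{radial} eigenvalue, and we call the eigenvalues $\mu_1,\dots,\mu_{n-1}$ of $DX_d(v)-\lambda I$ on $\CC^n/\CC v$ \emph{tangential}. We say that $X_d$ is \emph{nondegenerate} if none of these numbers vanishes, for any characteristic direction. This is a nonempty Zariski open condition. In the blow-up of the origin, each characteristic direction then carries an invariant manifold $W_v$, transverse to the exceptional divisor, whose eigenvalues are $\lambda$ and those $\mu_i$ with $\mu_i/\lambda>0$.

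\begin{thm}\label{t:one}
Let $n,d\ge2$, and let $X=X_d+X_{d+1}+\cdots$ with $X_d$ nondegenerate.
\begin{itemize}
\item[(1)] Suppose that $X$ has no nonconstant formal first integral. Then $X$ is a Forelli field if and only if, for every neighborhood $U$ of the origin, the integral curves in $U$ that issue from the manifolds $W_v$ are dense in a neighborhood of the origin.
\item[(2)] If no ratio $\mu_i/\lambda$ is real and positive, then $X$ is not a Forelli field, whatever its higher order terms. This is the case for an open dense set of leading terms $X_d$.
\end{itemize}
\end{thm}

In contrast with Theorem \ref{t:old}, the condition in (1) is dynamical. It cannot be replaced by a condition on eigenvalues, or on any finite jet.

\begin{thm}\label{t:jet}
There is a nondegenerate homogeneous field $X_0$ of degree $4$ on $\CC^3$ that is not a Forelli field, and such that for every $N$ some polynomial Forelli field agrees with $X_0$ to order $N$ at the origin.
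\end{thm}

For the Forelli fields of Theorem \ref{t:jet}, the curves issuing from the $W_v$ fill only a set of measure zero. It is the holonomy that spreads them densely.

The sufficiency of density is proved on the plan of \cite{JKS}: a formal step, followed by a Phragm\'en--Lindel\"of argument for $\bar\partial F$ (Sections \ref{s:formal} and \ref{s:unique}). Necessity is the harder half. We have to construct smooth leafwise holomorphic functions that are flat on a closed invariant set about which almost nothing is known. We do so by solving the leafwise Cauchy--Riemann equation with flat solutions (Sections \ref{s:weights} and \ref{s:exist}). The principle that more convex weights yield more derivatives is familiar from Kohn \cite{Kohn} and Ohsawa--Sibony \cite{OS}, and a weight of superlinear growth is implicit in the examples of \cite{KPS}. For nonsingular foliations, solvability in $L^2_{\rm loc}$ is studied by Ji and Yao \cite{JY}. Here we need $\cC^\infty$ solutions across singular points, and we obtain them by iterating weighted Cauchy kernels.

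\section{Simple resolutions, Aligned leaves and Main Theorem}

\subsection{Simple resolutions}
Let $X$ be holomorphic on a neighborhood $U_0$ of $0\in\CC^n$ and vanish only at $0$. Let $\pi\colon M\to U_0$ be a finite, possibly empty, composition of blow-ups along smooth centers lying over the origin, and put $E=\pi^{-1}(0)$. The integral curves of $X$ lift to a foliation $\cF$ of $M$. Locally $\cF$ has a \emph{generator} $Y$, a holomorphic field whose zero set has codimension at least two. It is unique up to a nonvanishing factor, and its complex flow is denoted by $\Phi_\zeta$. The zeros of the generators are the \emph{singular points}, and leaves are taken in their complement. A set is \emph{saturated} if it contains every leaf that it meets. The closure and the interior of a saturated set are saturated.

\begin{defn}
The map $\pi$ is a \emph{simple resolution} of $X$ if $DY(P)$ is invertible at every singular point $P$.
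\end{defn}

The singular points are then finitely many and lie on $E$. We do not require $E$ to be invariant, and we impose no condition on resonances, Jordan blocks or small divisors.

\subsection{Aligned leaves}
We use the holomorphic Hadamard--Perron theorem \cite[Section 7]{IY}. If $\tau\in\CC$ and $\tau DY(P)$ has no purely imaginary eigenvalue, then the local stable manifold of the real flow $t\mapsto\Phi_{\tau t}$ is a complex submanifold invariant under $Y$. It is tangent to the sum of the generalized eigenspaces with $\Re\tau\lambda<0$.

\begin{lem}\label{l:W}
Let $\Lambda$ be an open ray from $0$ in $\CC$ containing an eigenvalue of $DY(P)$. There is a unique germ at $P$ of an invariant complex submanifold $W_\Lambda$ whose tangent space is the sum of the generalized eigenspaces with eigenvalues in $\Lambda$.
\end{lem}

\begin{proof}
Choose two half-planes, bounded by lines through $0$ that contain no eigenvalue, whose intersection contains the eigenvalues in $\Lambda$ and no others. Take the stable manifold for the first half-plane and, inside it, the stable manifold for the second. Any invariant submanifold with the given tangent space is contracted by both real flows, so it coincides with this one.
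\end{proof}

The restriction of $Y$ to $W_\Lambda$ is an aligned field, and its orbits near $P$ accumulate at $P$. The collection of the $W_\Lambda$ does not depend on the generator.

\begin{defn}
Let $U\subset U_0$ be an open neighborhood of the origin. A leaf of $\cF$ in $\pi^{-1}(U)$ is \emph{aligned} if it meets $E$, or if it contains points of some $W_\Lambda$ arbitrarily close to the corresponding singular point. We denote by $Z_U$ the closure in $\pi^{-1}(U)$ of the union of $E$ and the aligned leaves.
\end{defn}

Thus $Z_U$ is closed and saturated, and it contains $E$ and the germs of all the $W_\Lambda$.

\subsection{Statement of Main Theorem}
A smooth function is \emph{flat} on a set if it vanishes there together with all its derivatives.

\begin{thm}\label{t:main}
Let $X$ have a simple resolution.
\begin{itemize}
\item[(1)] Let $U$ be a neighborhood of the origin and $B\Subset U$ a ball centered there. There is $F\in\cC^\infty(B)$ with $\overline XF=0$ that is flat on $B\cap\pi(Z_U)$ and is holomorphic near no point of $B\setminus\pi(Z_U)$.
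\item[(2)] If $X$ has no nonconstant formal first integral, then $X$ is a Forelli field if and only if $Z_U$ is a neighborhood of $E$ for every $U$.
\end{itemize}
\end{thm}

By (1), the ``only if'' part of (2) needs no assumption on first integrals. For an aligned field one takes no blow-up at all, and (2) gives back Theorem \ref{t:old}.

\section{The Taylor series at the origin}\label{s:formal}

The following is a variant of \cite[Proposition 3.1]{JKS}.

\begin{prop}\label{p:formal}
\textup{(a)} Suppose that $X$ has no nonconstant formal first integral. If $F\in\cC^\infty(0)$ and $\overline XF=0$ near $0$, then $|\bar\partial F|=O(|z|^m)$ for every $m$.

\textup{(b)} Suppose that at some singular point of $\cF$ the eigenvalues satisfy no relation $\sum m_j\lambda_j=0$ with integers $m_j\ge0$, not all zero. Then $X$ has no nonconstant formal first integral.
\end{prop}

\begin{proof}
(a) Write the Taylor series of $F$ as $\sum_\alpha z^\alpha\overline{f_\alpha(z)}$ with $f_\alpha\in\CC[[z]]$. Applying $\overline X$ gives $\sum_\alpha z^\alpha\overline{Xf_\alpha}=0$. So each $f_\alpha$ is a first integral, hence a constant, and the Taylor series of $\bar\partial F$ is zero.

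(b) A formal first integral $f\neq0$ with $f(0)=0$ lifts to a formal first integral $f\circ\pi$ of $Y$ at the singular point. The lift is nonzero because $\pi$ has generic rank $n$. Its lowest homogeneous part is annihilated by the linear part of $Y$. But the eigenvalues of the linear part on homogeneous polynomials of positive degree are the numbers $\sum m_j\lambda_j\ne0$.
\end{proof}

\section{Uniqueness along the aligned leaves}\label{s:unique}

\begin{prop}\label{p:unique}
Let $F$ be a $\cC^2$ function on $\pi^{-1}(U)$ that is holomorphic along the leaves. If $|\bar\partial F|=O(\dist(\cdot,E)^m)$ for every $m$, then $\bar\partial F=0$ on $Z_U$.
\end{prop}

\begin{proof}
In coordinates $(\tau,w)$ with $Y=\partial/\partial\tau$, we have $\partial F/\partial\bar\tau=0$, and the functions $\partial F/\partial\bar w_i$ are holomorphic in $\tau$. Hence, if the restriction of $\bar\partial F$ to a leaf vanishes to infinite order at one point, it vanishes identically. This disposes of the leaves that meet $E$. By continuity, it remains to treat the leaf through a point $q\in W_\Lambda$ close to the singular point $P$.

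Use coordinates $z$ centered at $P$, and rotate $Y$ so that $\Lambda$ is the negative real axis. In Poincar\'e--Dulac coordinates on $W_\Lambda$, each component of the flow is $e^{\lambda_j\zeta}$ times a polynomial in $\zeta$, with $\lambda_j<0$; see \cite[Section 5.2]{JKS}. So for large $L$ the curve $z(\zeta)=\Phi_\zeta(q)$ continues from the positive real axis to
\[
D=\{\zeta:\Re\zeta>L+|\zeta|^{1/2}\},
\qquad\text{and there}\quad |z(\zeta)|\le Ce^{-c\Re\zeta}.
\]
Let $G(\zeta)$ be the column of the derivatives $\partial F/\partial\bar z_i$ at $z(\zeta)$. It is bounded, and $G(\xi)=O(e^{-m\xi})$ for every $m$ as $\xi\to+\infty$ along the real axis.
\medskip

\noindent\textbf{Claim.} \emph{For large $L$ there is an invertible matrix function $J$ on $D$, of polynomial growth, such that $JG$ is holomorphic.}
\smallskip

Differentiating $\overline YF=0$ gives
\[
\partial G/\partial\bar\zeta=-\overline{DY(z(\zeta))}^{\,T}G=\big(S+N+\mathsf E(\zeta)\big)G .
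\]
Here $S+N$ is the Jordan decomposition of $-\overline{DY(P)}^{\,T}$, and $|\mathsf E(\zeta)|\le Ce^{-c\Re\zeta}$. Choose a basis in which $S$ is diagonal. The conjugate matrix $\bar S$ is a polynomial in $S$, so it commutes with $N$. Put
\[
T(\zeta)=\exp(\zeta\bar S-\bar\zeta S)\exp(-\bar\zeta N).
\]
The first factor is unitary, so $T$ and $T^{-1}$ have polynomial growth. We have $\partial(TG)/\partial\bar\zeta=\mathsf B\,TG$ with $\mathsf B=T\mathsf ET^{-1}$, and $|\mathsf B(\zeta)|\le Ce^{-cL-c|\zeta|^{1/2}}$ on $D$. For large $L$ the operator
\[
Q\longmapsto\frac1\pi\int_D\frac{\mathsf B(\xi)Q(\xi)}{\zeta-\xi}\,dA(\xi)
\]
therefore has norm at most $1/3$ on bounded continuous matrix functions. As in Carleman's similarity principle, a Neumann series gives $Q$ with $\|Q-I\|\le1/2$ and $\partial Q/\partial\bar\zeta=\mathsf BQ$. Then $J=Q^{-1}T$ proves the Claim.
\medskip

The map $v\mapsto v+4v^{1/2}$ sends the half-plane $\Re v>L$ into $D$. For a suitable integer $l$, the function $h(v)=v^{-l}(JG)(v+4v^{1/2})$ is bounded and holomorphic in this half-plane, and it decays faster than every exponential on the real axis. Apply the Phragm\'en--Lindel\"of theorem to $h(v)e^{m(v-L)}$, first in the two quadrants and then in the half-plane. This gives $|h(v)|\le e^{-m(\Re v-L)}\sup|h|$ for every $m$. So $h=0$, and $\bar\partial F$ vanishes on the leaf.
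\end{proof}

\section{A sequence of weights}\label{s:weights}

In this section and the next we fix $U$ and a ball $B\Subset U$, and we put $Z=Z_U$ and $K=\pi^{-1}(\overline B)$. We cover $K$ by finitely many coordinate balls, relatively compact in $\pi^{-1}(U)$, each with a generator $Y$ defined near its closure. Each singular point is the center of one of them. Let $M'$ be their union, and fix a complete Riemannian metric on $\pi^{-1}(U)$.

We write $\Delta=Y\overline Y$, which is $\partial^2/\partial\zeta\partial\bar\zeta$ along the flow. Replacing $Y$ by $hY$ multiplies $\Delta$ by $|h|^2$, so the inequalities below do not depend on the chart. The letters $c,C$ denote positive constants that may change from line to line, and $C_k$ may also depend on $k$.

Two functions measure the position of a point of $M'\setminus Z$. The first is
\[
\rho=\max\{1,-\log\dist(\cdot,Z)\}.
\]
The second is a continuous function $r\ge1$ that equals $-\log|z|$ near each singular point, in the centered coordinates $z$, and is bounded away from these points. Since the singular points lie in $Z$, we have $r\le C\rho$.

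\subsection{Discs in the leaves}

\begin{lem}\label{l:flow}
There is $c_0>0$ such that for each $q\in K\setminus Z$ one of the charts has the following properties, where $r=r(q)$, $a=c_0r$ and $|\zeta|\le2a$. The maps $\Phi_\zeta$ and $\Phi_{-\zeta}$ are defined, within the chart, on the balls of radius $e^{-Cr}$ about $q$ and $\Phi_\zeta q$ respectively. Their derivatives of order $k$ on these balls are at most $e^{C_kr}$. Moreover
\begin{equation}\label{e:flow}
cr\le r(\Phi_\zeta q)\le Cr,\qquad \rho(\Phi_\zeta q)\le\rho(q)+Cr .
\end{equation}
\end{lem}

\begin{proof}
Near a singular point $|Y(z)|\le C|z|$, so $|r(\Phi_\zeta q)-r|\le C|\zeta|\le r/2$ if $c_0$ is small. Elsewhere $r$ is bounded, and a small $c_0$ keeps the curve inside a chart. In both cases the curve stays in a fixed compact part of the chart. Gronwall's inequality and the Cauchy estimates give the statements on $\Phi_{\pm\zeta}$.

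If $\dist(\Phi_\zeta q,Z)\ge e^{-Cr}$, the last inequality is clear. Otherwise apply $\Phi_{-\zeta}$ to a nearest point of $Z$. As $Z$ is saturated, we get $\dist(q,Z)\le e^{Cr}\dist(\Phi_\zeta q,Z)$.
\end{proof}

From now on each $q\in K\setminus Z$ comes with this chart and this radius $a$.

\subsection{A superharmonic function}

\begin{lem}\label{l:s}
There is a smooth function $s$ on $M'\setminus Z$ with
\[
1\le s\le C\rho,\qquad |ds|\le e^{C\rho},\qquad |Ys|\le C,\qquad -\Delta s\ge c|Y|^2 .
\]
\end{lem}

\begin{proof}
Start with $-|z|^2$ on $U_0$. At each blow-up, pull the function back and add $-\epsilon\log\|e\|$. Here $e$ is the canonical section of the line bundle of the new divisor, the metric has negative curvature along the contracted projective spaces, and $\epsilon>0$ is small. This is the usual construction of a K\"ahler form on a blow-up \cite[Proposition 3.24]{Voisin}. Near each point of $\overline{M'}$ the result has the form
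\[
s=s_0-\sum a_i\log|f_i|,
\]
where $-s_0$ is smooth and strictly plurisubharmonic, $a_i>0$, and the holomorphic functions $f_i$ vanish only on $E$. Add a constant so that $s\ge1$. Since $E\subset Z$, the \L ojasiewicz inequality gives the bounds on $s$ and $ds$. Also $-\Delta s=-\Delta s_0\ge c|Y|^2$.

It remains to bound $Yf/f$ off $Z$, for $f=f_i$, near a point $q_0\in E$. This is immediate if $\{f=0\}$ is invariant. In general the local ring at $q_0$ is Noetherian, so $Y^mf=\sum_{i<m}c_iY^if$ for some $m$ and some holomorphic $c_i$. For $q\notin Z$ near $q_0$, the function $\phi_q(\zeta)=f(\Phi_\zeta q)$ thus solves a linear equation of order $m$ with bounded coefficients on a fixed disc. It has no zeros, because $Z$ is saturated and contains $E$. Normalized by $\max_{i<m}|\phi_q^{(i)}(0)|=1$, these functions form a normal family whose limits are not identically zero. By Hurwitz's theorem the limits have no zeros, so $\phi_q'(0)/\phi_q(0)$ is bounded.
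\end{proof}

The estimate for $\Delta s$ degenerates at the singular points. The next lemma repairs this, and it is the place where we use that $Z$ contains the manifolds $W_\Lambda$.

\begin{lem}\label{l:psi}
There is a smooth function $\psi$ on $M'\setminus Z$ with
\begin{gather}
cr\le\psi\le C\rho,\qquad |d\psi|\le e^{C\rho},\qquad |Y\psi|\le C,\label{e:psi1}\\
-\Delta\psi\ge\frac cr\Big[\Big(\frac r\rho\Big)^{1/4}+\frac1{\log^2(2+r)}\Big].\label{e:psi2}
\end{gather}
\end{lem}

\begin{proof}
A singular point whose eigenvalues lie on a single ray is interior to $Z$ and can be ignored. Let $P$ be any other singular point. For each of its rays write $W_\Lambda=\{w_\Lambda=0\}$, where $w_\Lambda$ is a holomorphic submersion scaled so that $|w_\Lambda|\le|z|$. Put $t_\Lambda=-\log|w_\Lambda|$. Since $W_\Lambda\subset Z$, we have $r\le t_\Lambda\le C\rho$ near $P$.

Both $v=z$ and $v=w_\Lambda$ satisfy an equation $Yv=\mathsf A(z)v$ with a holomorphic matrix $\mathsf A$. The eigenvalues of $\mathsf A(0)$ are those of $DY(P)$ in the first case, and those outside $\Lambda$ in the second. For $l=-\log|v|$ one computes
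\[
-2Yl=\frac{\langle\mathsf Av,v\rangle}{|v|^2},\qquad
-2\Delta l=\frac{|\mathsf Av+2(Yl)v|^2}{|v|^2}.
\]
So $Yl$ is bounded and $\Delta l\le0$. Let $\delta>0$ be the minimum of $|\lambda-\theta\mu|$ over $\theta\in[0,1]$ and over the eigenvalues $\lambda,\mu$ of $DY(P)$ that lie on different rays. The second formula shows that there is $\epsilon>0$ such that, for $|z|<\epsilon$,
\begin{equation}\label{e:alt}
-\Delta l<\epsilon\ \Longrightarrow\ -2Yl\text{ is within $\delta/4$ of an eigenvalue of $\mathsf A(0)$.}
\end{equation}

Near $P$ define
\[
b=\frac r{\log r}+\sum_\Lambda b_\Lambda,\qquad b_\Lambda=r-\tfrac12r^{5/4}t_\Lambda^{-1/4}.
\]
Then $b$ satisfies \eqref{e:psi1} in place of $\psi$, and $b\le Cr$. Writing $t=t_\Lambda$ and $\theta=r/t\in(0,1]$, we find
\begin{equation}\label{e:hess}
-\Delta b_\Lambda=\big(1-\tfrac58\theta^{1/4}\big)(-\Delta r)+\tfrac18\theta^{5/4}(-\Delta t)
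+\frac{5\theta^{1/4}}{32\,r}\,|Yr-\theta Yt|^2 .
\end{equation}
All three terms are nonnegative. For $\log r\ge4$ we also have
\begin{equation}\label{e:rlog}
-\Delta\frac r{\log r}\ge\frac{|Yr|^2}{2r\log^2r}.
\end{equation}

\noindent\textbf{Claim.} \emph{The function $b$ satisfies \eqref{e:psi2} near $P$.}
\smallskip

The right side of \eqref{e:psi2} is bounded. So if $-\Delta r\ge\epsilon$, the first term of \eqref{e:hess} suffices. Otherwise $-2Yr$ is within $\delta/4$ of an eigenvalue $\lambda$, by \eqref{e:alt}. Then $|Yr|\ge3\delta/8$, and \eqref{e:rlog} supplies the logarithmic term of \eqref{e:psi2}.

For the other term, take $\Lambda$ to be the ray of $\lambda$. If $|Yr-\theta Yt|\ge\delta/8$, the third term of \eqref{e:hess} suffices, because $\theta\ge cr/\rho$. If not, then $\theta|Yt|\ge\delta/4$, so $\theta\ge c$. Moreover $-2Yt$ cannot be within $\delta/4$ of an eigenvalue outside $\Lambda$, for that would give $|Yr-\theta Yt|\ge\delta/4$. So $-\Delta t\ge\epsilon$ by \eqref{e:alt}, and the second term of \eqref{e:hess} suffices. This proves the Claim.
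\medskip

Put $\psi=s+\eta\sum_P\chi_Pb_P$, where $b_P$ is the function just constructed at $P$, and $\chi_P\ge0$ is a cutoff equal to $1$ near $P$ and supported where the Claim holds. Then \eqref{e:psi1} holds, and \eqref{e:psi2} holds near the singular points. Away from them $r$ is bounded and $-\Delta s\ge c$. There $\Delta(\chi_Pb_P)\le C$, because $\Delta b_P\le0$ while $b_P$ and $Yb_P$ are bounded. A small $\eta>0$ gives \eqref{e:psi2} everywhere.
\end{proof}

\subsection{The weights}
A weight that forces flatness on $Z$ must grow faster than $\rho$. But $\rho$ need not be superharmonic along the leaves; we only know \eqref{e:flow}. We therefore let it enter with a small logarithmic factor, and we recover the growth by composing with a slightly convex function. For large integers $j$ put
\[
R_j=\rho+j,\qquad \gamma(R)=\frac R{\log^3R},\qquad \omega(x)=x\log^4x,
\]
and define the positive function
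\[
\varphi_j=\omega\big(\psi+\gamma(R_j)\big).
\]

\begin{prop}\label{p:mean}
There is $j_0$ such that, for $j\ge j_0$ and $q\in K\setminus Z$,
\[
\frac1{2\pi}\int_0^{2\pi}\varphi_{j+1}(\Phi_{ae^{i\vartheta}}q)\,d\vartheta\le\varphi_j(q)-c\,r(q)\log^2j .
\]
\end{prop}

\begin{proof}
Write $r=r(q)$ and $R=R_j(q)\ge j$. By \eqref{e:flow}, $R_{j+1}(\Phi_\zeta q)\le R^*:=R+Cr$ for $|\zeta|\le a$, and $R^*\le CR$. Put
\[
x(\zeta)=\psi(\Phi_\zeta q)+\gamma(R^*).
\]
Since $\gamma$ and $\omega$ are increasing for large arguments, $\varphi_{j+1}(\Phi_\zeta q)\le\omega(x(\zeta))$. By \eqref{e:flow} and \eqref{e:psi1} we have $c(r+\gamma(R))\le x\le CR$. So $\log x$ is comparable to $\log R$. Using \eqref{e:psi1} and \eqref{e:psi2},
\begin{align*}
-\frac{\partial^2\omega(x)}{\partial\zeta\partial\bar\zeta}
&=\omega'(x)(-\Delta\psi)-\omega''(x)|Y\psi|^2\\
&\ge\frac{c\log^4R}r\Big[\Big(\frac rR\Big)^{1/4}+\frac1{\log^2R}\Big]-\frac{C\log^3R}{r+\gamma(R)} .
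\end{align*}
Apply the inequality $y/(1+y)\le y^{1/4}$ with $y=r/\gamma(R)$. It shows that the subtracted term is at most
\[
\frac{C\log^{15/4}R}{r}\Big(\frac rR\Big)^{1/4},
\]
which is absorbed by the first term when $R$ is large. So the left side is at least $cr^{-1}\log^2R$. Since $a=c_0r$, the mean of $\omega(x)$ over $|\zeta|=a$ is at most $\omega(x(0))-cr\log^2R$. Finally
\[
\omega(x(0))-\varphi_j(q)\le C\log^4R\,\big(\gamma(R^*)-\gamma(R)\big)\le Cr\log R,
\]
and this too is absorbed when $R$ is large.
\end{proof}

\section{An existence theorem}\label{s:exist}

Let $\dbF u$ be the restriction of $\bar\partial u$ to the leaves. It is a section of a smooth line bundle $\mathcal L$. In a chart it is represented by the function $\overline Yu$, and the transition functions of $\mathcal L$ are the conjugates of the ratios of the generators. Fix a metric and a connection on $\mathcal L$, and put $|g|_i=\sum_{l\le i}|\nabla^lg|$.

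\begin{thm}\label{t:exist}
For every smooth section $g$ of $\mathcal L$ with compact support in $M'\setminus Z$ there is a smooth function $u$ on $\pi^{-1}(U)$, flat on $Z$, such that $\dbF u=g$ on $K$.
\end{thm}

\begin{proof}
Let $j\ge j_0$, and let $\sigma$ be a large constant. For $q\in K\setminus Z$, let $S_j(q)$ be the ball of radius $e^{-\sigma R_j(q)}$ about $q$.
\medskip

\noindent\textbf{Claim 1.} \emph{If $\sigma$ is large, then for $p\in S_j(q)$ and $|\zeta|\le a$ we have $\Phi_\zeta p\in M'\setminus Z$ and}
\begin{gather}
|\varphi_j(p)-\varphi_j(q)|\le1,\qquad|\varphi_{j+1}(\Phi_\zeta p)-\varphi_{j+1}(\Phi_\zeta q)|\le1,\label{e:freeze}\\
R_{j+1}(\Phi_\zeta p)\le R_j(p)+Cr(q).\label{e:clock}
\end{gather}

Put $R=R_j(q)$. By Lemma \ref{l:flow}, $\Phi_\zeta p$ is within $e^{(C-\sigma)R}$ of $\Phi_\zeta q$, and $\dist(\Phi_\zeta q,Z)\ge e^{-CR}$. On a ball of radius $e^{-CR}$ about $\Phi_\zeta q$, the functions $\rho$, $\varphi_j$ and $\varphi_{j+1}$ have Lipschitz constants at most $e^{CR}$, by \eqref{e:psi1}. These constants $C$ do not depend on $\sigma$, and Claim 1 follows from \eqref{e:flow}.
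\medskip

We fix such a $\sigma$ and introduce the norms
\[
\|h\|_{j,k}=\sum_{i=0}^k\int|h|_i\,\exp\big(\varphi_j+(k-i)\sigma R_j\big)\,dV .
\]
They dominate the Sobolev norm of $W^{k,1}$.
\medskip

\noindent\textbf{Claim 2.} \emph{Let $h$ be a smooth section with compact support in $S_j(q)$. There are a smooth function $v$ and a smooth section $h'$, both with compact support in $M'\setminus Z$, such that $\dbF v=h-h'$ and, for every $k$,}
\[
\|v\|_{W^{k,1}}+\|h'\|_{j+1,k}\le\exp\big(r(q)(C_k-c\log^2j)\big)\,\|h\|_{j,k}.
\]

We work in the chart of $q$, where sections are functions. Put $r=r(q)$, and let $\Gamma=cr\log^2j$ be the gain in Proposition \ref{p:mean}. Choose a holomorphic polynomial $H$ with
\[
|\Re H(\zeta)-\varphi_{j+1}(\Phi_\zeta q)|\le1\qquad(|\zeta|=a),
\]
and set $\kappa(\zeta)=e^{H(0)-H(\zeta)}$. By Proposition \ref{p:mean}, $\Re H(0)\le\varphi_j(q)-\Gamma+1$. By the minimum principle, $\Re H\ge-1$ in the disc. With \eqref{e:freeze} we obtain, for all $p\in S_j(q)$,
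\begin{equation}\label{e:kernel}
\begin{aligned}
|\kappa(\zeta)|&\le e^{\varphi_j(p)-\Gamma+4}&&(|\zeta|\le a),\\
|\kappa(\zeta)|\,e^{\varphi_{j+1}(\Phi_\zeta p)}&\le e^{\varphi_j(p)-\Gamma+4}&&(|\zeta|=a).
\end{aligned}
\end{equation}

Let $h_\zeta$ be equal to $h\circ\Phi_{-\zeta}$ on $\Phi_\zeta(S_j(q))$ and to zero elsewhere. Define
\[
v=\frac1\pi\int_{|\zeta|<a}\frac{\kappa(\zeta)}\zeta\,h_\zeta\,dA(\zeta),\qquad
h'=\frac1{2\pi}\int_0^{2\pi}\kappa(ae^{i\vartheta})\,h_{ae^{i\vartheta}}\,d\vartheta .
\]
Since $\overline Yh_\zeta=-\partial h_\zeta/\partial\bar\zeta$ and $\kappa(0)=1$, the Cauchy--Pompeiu formula gives $\overline Yv=h-h'$.

By Lemma \ref{l:flow}, $|h_\zeta|_i(\Phi_\zeta p)\le e^{C_kr}|h|_i(p)$ for $i\le k$, and the Jacobian of $\Phi_\zeta$ is at most $e^{Cr}$. Change variables in the integrals that define the norms, and use \eqref{e:clock} and \eqref{e:kernel}. This yields
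\[
\|\kappa(\zeta)h_\zeta\|_{W^{k,1}}\le e^{C_kr-\Gamma}\|h\|_{j,k}\quad(|\zeta|\le a)
\]
and
\[
\|\kappa(\zeta)h_\zeta\|_{j+1,k}\le e^{C_kr-\Gamma}\|h\|_{j,k}\quad(|\zeta|=a).
\]
Integration in $\zeta$ costs only a factor $2a\le e^{Cr}$, and Claim 2 is proved.
\medskip

The radius $e^{-\sigma R_j}$ is a Lipschitz function with small constant. So Whitney's construction \cite[Section 1.4]{Hor} gives points $q_\nu\in K\setminus Z$ and functions $\theta_\nu\in\cC_c^\infty(S_j(q_\nu))$ with the following properties. The family is locally finite off $Z$ and has bounded overlap, $\sum\theta_\nu=1$ on $K\setminus Z$, and $|\nabla^i\theta_\nu|\le C_ie^{i\sigma R_j}$. The bounds are independent of $j$. By the Leibniz rule,
\begin{equation}\label{e:part}
\sum_\nu\|\theta_\nu h\|_{j,k}\le C_k\|h\|_{j,k}.
\end{equation}

We now iterate, starting from $g_{j_0}=g$. Given $g_j$ with compact support in $M'\setminus Z$, apply Claim 2 to the finitely many nonzero pieces $\theta_\nu g_j$. Let $u_j$ be the sum of the resulting functions $v$, and $g_{j+1}$ the sum of the resulting sections $h'$. Both have compact support in $M'\setminus Z$, and
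\[
\dbF u_j=g_j-g_{j+1}\quad\text{on }K .
\]
The construction does not depend on $k$. For fixed $k$ and all large $j$, Claim 2, \eqref{e:part} and $r\ge1$ give
\[
\|u_j\|_{W^{k,1}}+\|g_{j+1}\|_{j+1,k}\le\tfrac12\|g_j\|_{j,k}.
\]
Hence $g_j\to0$ and $\sum u_j$ converges in $W^{k,1}$ for every $k$. All supports lie in the compact set $\overline{M'}$, so by the Sobolev embedding the convergence is in $\cC^\infty$. The sum $u$ satisfies $\dbF u=g$ on $K$. It is flat on $Z$ because each $u_j$ vanishes near $Z$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Construction of nonholomorphic functions}
Put $Z=Z_U$. A smooth function on $\pi^{-1}(B)$ that is flat on $E$ descends to a smooth function on $B$ that is flat at $0$. Indeed, by the \L ojasiewicz inequality, each derivative of $\pi^{-1}$ grows at most like a power of $1/|z|$, and $\dist(\pi^{-1}(z),E)\le C|z|^c$.

Let $\mathcal E$ be the Fr\'echet space of all $F\in\cC^\infty(B)$ that satisfy $\overline XF=0$ and are flat on $B\cap\pi(Z)$. Fix $q\in B\setminus\pi(Z)$. Choose an affine function $\tau$ with $\tau(q)=0$ and $X\tau(q)\ne0$. Complete it to coordinates $(\tau,w)$ near $q$ by local first integrals $w=(w_2,\dots,w_n)$. Take a smooth function $\chi=\chi_1(\tau)\chi_2(w)$ with small support in $B\setminus\pi(Z)$, with $\chi_1=1$ near $0$ and $\bar\partial\chi(q)\ne0$.

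The section $\dbF\chi$ vanishes near $\{\tau=0\}$, so $g=\tau^{-1}\dbF\chi$ is smooth. Let $u$ be given by Theorem \ref{t:exist}, and regard it as a function on $B$. Then
\[
F=\chi-\tau u\in\mathcal E,\qquad\bar\partial F(q)=\bar\partial\chi(q)\ne0 .
\]
So the condition $\bar\partial F(q)=0$ defines a proper closed subspace of $\mathcal E$. By Baire's theorem, some $F\in\mathcal E$ has $\bar\partial F\ne0$ at every point of a countable dense subset of $B\setminus\pi(Z)$. This proves (1).

\subsection{The criterion}
If $Z_U$ is not a neighborhood of $E$ for some $U$, then $B\setminus\pi(Z_U)$ accumulates at the origin. The function given by (1) shows that $X$ is not a Forelli field.

Conversely, suppose that every $Z_U$ is a neighborhood of $E$. Let $F\in\cC^\infty(0)$ be holomorphic along the integral curves, and choose $U$ on which $F$ is of class $\cC^2$. By Proposition \ref{p:formal}(a), the function $F\circ\pi$ satisfies the hypotheses of Proposition \ref{p:unique}. Thus $\bar\partial F=0$ on $\pi(Z_U)$, which is a neighborhood of the origin. This proves (2).
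\hfill$\Box$

\section{Proofs of Theorems \ref{t:one} and \ref{t:jet}}

\subsection{One blow-up}
Blow up the origin, and use the chart $z=(u,ux)$ with $x\in\CC^{n-1}$. The field $Y=u^{1-d}X$ is holomorphic and tangent to $E=\{u=0\}$. Its zeros on $E$ are the characteristic directions. At such a point its linear part is block triangular, with eigenvalues $\mu_1,\dots,\mu_{n-1}$ along $E$ and $\lambda$ across $E$. So the blow-up is a simple resolution when $X_d$ is nondegenerate.

If $\lambda\notin\Lambda$, then $W_\Lambda\subset E$, by the uniqueness in Lemma \ref{l:W}. For the ray of $\lambda$, the manifold $W_\Lambda$ is the $W_v$ of the Introduction. The aligned leaves outside $E$ are therefore those that issue from the $W_v$, and Theorem \ref{t:one}(1) is a case of Theorem \ref{t:main}(2).

If no $\mu_i/\lambda$ is positive, then the $W_v$ are curves. For a small ball $U$, the set $\pi(Z_U)$ is a finite union of analytic curves, and Theorem \ref{t:main}(1) shows that $X$ is not a Forelli field. The condition on $X_d$ is open. To see that it is dense, note first that nondegenerate fields exist, for example $\sum z_i^d\,\partial/\partial z_i$, so they are dense. Adding $p(z)\sum z_i\,\partial/\partial z_i$, with $p$ homogeneous of degree $d-1$, keeps the characteristic directions and the $\mu_i$, and replaces $\lambda$ by $\lambda+p(v)$. For almost every $p$, no ratio is then real. This proves Theorem \ref{t:one}.
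\hfill$\Box$

\subsection{The field $X_0$}
Let $V$ be a polynomial field of degree $4$ on $\CC^2$. Let $\mathcal G$ be its foliation on $\PP^2$, and $\ell=\{z_3=0\}$ the line at infinity. For almost every $V$ the following hold: $\ell$ is invariant and contains five singular points; the ratio of the eigenvalues at each singular point of $\mathcal G$ is not real; and every leaf not contained in $\ell$ is dense in $\PP^2$. The last assertion is the density theorem of Khudai-Verenov and Ilyashenko \cite[Sections 25 and 28]{IY}.

Homogenize the components of $V$ to quartic forms $B_1,B_2$, take a cubic form $p$, and put
\[
X_0=B_1\frac\partial{\partial z_1}+B_2\frac\partial{\partial z_2}+p\sum_{i=1}^3z_i\frac\partial{\partial z_i},
\qquad X=X_0+h(z_1,z_2)\frac\partial{\partial z_3}.
\]
Here $h$ is a form of degree $m+4$, with $m\ge2$, to be chosen later. Both fields induce $\mathcal G$ on $E=\PP^2$. In the chart $z=(u,ux,uv)$, the generator $u^{-3}X$ is
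\begin{equation}\label{e:chart}
\dot u=u(B_1+p),\qquad\dot x=B_2-xB_1,\qquad\dot v=-vB_1+u^mh(1,x),
\end{equation}
where $B_1,B_2,p$ are evaluated at $(1,x,v)$. Put
\[
f(x)=B_1(1,x,0),\qquad g(x)=p(1,x,0),\qquad Q(x)=B_2(1,x,0)-xf(x).
\]
We may assume that $Q$ has degree $5$. Its simple roots $x_0,\dots,x_4$ give the singular points $P_0,\dots,P_4$ on $\ell=\{u=v=0\}$. Up to a common factor, the eigenvalues at $P_j$ are $\theta_j,1,\nu_j$, with $\theta_j$ radial, where
\[
\theta_j=\frac{(f+g)(x_j)}{Q'(x_j)},\qquad\nu_j=-\frac{f(x_j)}{Q'(x_j)} .
\]

By interpolation, $\nu_1,\nu_2,\nu_3$ can be prescribed by the choice of $V$. Then $\theta_0,\dots,\theta_3$ can be prescribed by the choice of $p$. We impose $\theta_0=1$. Under this constraint, the radial eigenvalue at each singular point other than $P_0$ is a nonconstant affine function of $p$, while the tangential eigenvalues do not depend on $p$. Hence, for almost every $V$ and almost every such $p$:
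\begin{itemize}
\item[(a)] $X_0$ is nondegenerate, and at each singular point other than $P_0$ no two eigenvalues have a real ratio;
\item[(b)] $\nu_j-k\theta_j\notin\ZZ$ for all $j$ and all integers $k\ge1$;
\item[(c)] the points $(e^{2\pi i\theta_j},e^{2\pi i\nu_j})$, $j=1,2,3$, generate a dense subgroup of $(\CC^*)^2$.
\end{itemize}
For (b) with $j=0$, recall that $\nu_0\notin\RR$. For (c), Kronecker's theorem shows that almost every triple in $(\CC^*)^2\cong\RR^2\times(S^1)^2$ generates a dense subgroup. We fix such $V$ and $p$.

For $X_0$, the manifolds $W_v$ come from the invariant plane $\{z_3=0\}$ and from finitely many lines. These contain $\pi(Z_U)$, so $X_0$ is not a Forelli field.

\subsection{The perturbations}
Consider the operators
\[
\mathcal D_k\phi=Q\phi'+\big(k(f+g)+f\big)\phi,\qquad k\ge1 .
\]
Polynomials of degree at most $m+1$ form a space of dimension $m+2$, and those of degree at most $m+4$ form one of dimension $m+5$. So we can choose $h$ such that
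\begin{equation}\label{e:h}
h(1,x)\ne\mathcal D_m\phi\quad\text{for every polynomial $\phi$ of degree at most $m+1$.}
\end{equation}
We show that $X$ is then a Forelli field. Since $m$ is arbitrary, this proves Theorem \ref{t:jet}.

The eigenvalues $1,1,\nu_0$ at $P_0$ satisfy the hypothesis of Proposition \ref{p:formal}(b), so $X$ has no nonconstant formal first integral. Fix $U$ and put $Z=Z_U$. We must prove that $Z$ is a neighborhood of $E$.

Let $T=\{x=x_*\}$ be a transversal to $\ell$ near $P_0$, with coordinates $(u,v)$. Let $\mathcal H$ be the holonomy group of $\ell\setminus\{P_0,\dots,P_4\}$ on $T$. It preserves the germ of $Z\cap T$. By \eqref{e:chart}, the linear holonomy along $\ell$ is diagonal, and a loop around $x_j$ has multipliers $(e^{2\pi i\theta_j},e^{2\pi i\nu_j})$. So by (c) the linear parts of $\mathcal H$ are dense in $(\CC^*)^2$.
\medskip

\noindent\textbf{Claim 1.} \emph{No smooth curve in $T$ tangent to $\{v=0\}$ at the origin is invariant under $\mathcal H$.}
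\smallskip

Transporting such a curve along $\ell$ would give an invariant graph $v=\sum_{k\ge1}\phi_k(x)u^k$, with each $\phi_k$ single-valued and holomorphic on $\CC\setminus\{x_0,\dots,x_4\}$. By \eqref{e:chart}, if $k\le m$ and $\phi_1=\dots=\phi_{k-1}=0$, then $\mathcal D_k\phi_k$ equals $0$ for $k<m$ and $h(1,x)$ for $k=m$.

The operator $\mathcal D_k$ has a regular singular point at $x_j$, with exponent $\nu_j-k\theta_j$. By (b) it has no nonzero single-valued solution near $x_j$. Hence $\phi_k=0$ for $k<m$. Again by (b), the equation $\mathcal D_m\phi=h(1,x)$ has a holomorphic solution near each $x_j$, and $\phi_m$ must agree with it. So $\phi_m$ is entire. The equation gives $|\phi_m'|\le C|\phi_m|/|x|+C|x|^{m-1}$ for large $|x|$, so $\phi_m$ is a polynomial.

Let $e$ be its degree. The leading coefficient of $Q$ is minus that of $f$, so for $e>m+1$ the polynomial $\mathcal D_m\phi_m$ would have degree $e+4>m+4$. Thus $e\le m+1$, contrary to \eqref{e:h}. This proves Claim 1.
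\medskip

\noindent\textbf{Claim 2.} \emph{The set $Z$ contains a neighborhood of the origin in $T$.}
\smallskip

We rescale by a contraction, as in the proof of the density theorem. Choose $\mathsf f\in\mathcal H$ whose multipliers satisfy $|\beta|^2<|\alpha|<|\beta|<1$. There are no resonances, so by Poincar\'e's theorem a change of coordinates tangent to the identity makes $\mathsf f$ linear. In these coordinates, the germ of $Z\cap T$ extends to the closed $\mathsf f$-invariant set
\[
\widehat Z=\{y\in\CC^2:\mathsf f^k(y)\in Z\text{ for all large }k\}.
\]
For $\mathsf g\in\mathcal H$ we have $\mathsf f^{-k}\mathsf g\mathsf f^k(y)=D\mathsf g(0)y+O(|\beta|^{2k}|\alpha|^{-k})$. So $\widehat Z$ is invariant under $D\mathsf g(0)$, and by density under all of $(\CC^*)^2$. Therefore $\widehat Z$ is either $\CC^2$ or a subset of the two axes.

The aligned manifold at $P_0$ belonging to the eigenvalues $1,1$ is a surface. It contains $\ell$ near $P_0$ and is a graph over the $(u,x)$-plane. It cuts $T$ in a curve that lies in $Z$ and is a graph over the $u$-axis. If $\widehat Z$ were contained in the axes, this curve would be the new $u$-axis. Each $\mathsf g\in\mathcal H$ would map it into the axes, and hence onto itself, since $D\mathsf g(0)$ is diagonal. This contradicts Claim 1, so $\widehat Z=\CC^2$ and Claim 2 is proved.
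\medskip

The interior of $Z$ is saturated, so it contains all regular points of $\ell$. Every other leaf of $\mathcal G$ is dense in $E$, so it too meets the interior of $Z$ and is contained in it.

It remains to treat a singular point $P\in E$. Some tangential eigenvalue at $P$ lies off the ray of the radial one. So there is $\tau$ for which the real flow $\Phi_{\tau t}$ is hyperbolic at $P$, contracts the radial direction and expands some tangential direction. Its unstable manifold lies in $E$, and meets a small sphere about $P$ in a compact set of regular points, interior to $Z$. An orbit that starts close enough to $P$, off the stable manifold, crosses the sphere near this set. So its starting point lies in $Z$. Since $Z$ is closed, it contains a neighborhood of $P$.

Thus $Z$ is a neighborhood of $E$, and $X$ is a Forelli field by Theorem \ref{t:main}(2).
\hfill$\Box$

\begin{rem}
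Two cases of the Question are left open here. The first is that of fields with no simple resolution. The second is that of fields with a simple resolution which have nonconstant formal first integrals, all of them divergent; for these only the necessity of density is proved. A convergent first integral $f$ with $f(0)=0$ causes no difficulty. In that case $\pi(Z_U)\subset\{f=0\}$ for small $U$, the function $\bar f$ shows that $X$ is not a Forelli field, and the equivalence in Theorem \ref{t:main}(2) remains true.
\end{rem}

\end{document}
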